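\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Ass{Ass}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Depth functions and integral closure of powers]{Depth functions and integral closure of powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

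\begin{abstract}
Let $I$ be an ideal in a Noetherian local ring $R$, or a homogeneous ideal in a polynomial ring $R$, and let $\overline{I^n}$ be the integral closure of its $n$th power. We determine all functions of the form $n\mapsto\depth R/\overline{I^n}$ when $R$ is a polynomial ring over an infinite field. They are the eventually constant nonnegative integer functions that stay zero once they vanish. Each of them is attained by a normal ideal. This solves the analogue for integral closures of a problem of Herzog and Hibi, and it classifies the depth functions of normal ideals. We also show that Brodmann's theorem on the asymptotic stability of depth does not extend to integral closures over arbitrary Noetherian rings: there is a principal ideal in a three-dimensional local domain for which $\depth R/\overline{I^n}$ alternates between $1$ and $2$.
\end{abstract}

\maketitle
\tableofcontents

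\section{Introduction}

Let $R$ be a Noetherian local ring, or a standard graded polynomial ring over a field. Let $I$ be a proper ideal of $R$, homogeneous in the second case. For $n\geq 1$ set
$$\delta_I(n):=\depth R/I^n \quad\text{and}\quad \overline{\delta}_I(n):=\depth R/\overline{I^n},$$
where the bar denotes integral closure. The ideal $I$ is {\it normal} if $I^n=\overline{I^n}$ for each $n$.

This paper answers two questions. Which functions occur as $\overline{\delta}_I$ in polynomial rings? Is $\overline{\delta}_I$ eventually constant in every Noetherian local ring?

The first is answered by our main result, Thm.\ \ref{main}. Fix an infinite field. A function $f\colon\mathbb{Z}_{>0}\to\mathbb{Z}_{\geq 0}$ equals $\overline{\delta}_I$ for some homogeneous ideal in some polynomial ring if and only if $f$ is eventually constant and $f(n)=0$ implies $f(n+1)=0$. Moreover, $I$ can always be chosen normal. So the same two conditions characterize the functions $\delta_I$ of normal ideals.

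The answer to the second question is negative. In Thm.\ \ref{oscillation} we construct a Noetherian local domain of dimension three and characteristic two, and a principal ideal $I$ in it, such that $\overline{\delta}_I(n)$ is $1$ for odd $n$ and $2$ for even $n$. No such example exists in a domain of smaller dimension.

For ordinary powers both questions are settled. Brodmann \cite{Brodmann} proved that $\delta_I$ is eventually constant, with no hypothesis on $R$. Herzog and Hibi \cite{HH} conjectured that nothing more can be said in polynomial rings. Their conjecture was proved by H\`a, Nguyen, Trung and Trung \cite{HNTT}, who realized every eventually constant function by a monomial ideal. For symbolic powers, Nguyen and Trung \cite{NT} realized every positive eventually periodic function.

Less was known for integral closures. Ratliff \cite{Ratliff} proved that the sets $\Ass R/\overline{I^n}$ increase with $n$ and stabilize in every Noetherian ring. Hence a zero of $\overline{\delta}_I$ persists. The standard proof that $\overline{\delta}_I$ itself stabilizes needs $\bigoplus\overline{I^n}$ to be finite over the Rees algebra of $I$. For monomial ideals $\overline{\delta}_I$ was studied by Hoa and Trung \cite{HT}; see also the survey \cite{Hoa}. They showed that in this case $\overline{\delta}_I(rn)\leq\overline{\delta}_I(n)$ for all $r$ and $n$. Thus monomial ideals, which suffice in \cite{HNTT}, cannot even produce the sequence $1,2,2,2,\ldots$ here. We know of no earlier classification for integral closures or for normal ideals.

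The plan of the proof of Thm.\ \ref{main} is borrowed from \cite{HNTT} and \cite{NT}: one adds depth functions by multiplying ideals in disjoint sets of variables, and one subtracts constants by cutting with hyperplanes. Two new ingredients are needed. We must find normal ideals whose depth goes up at a prescribed power, and we must keep all powers integrally closed when we cut.

In Sct.\ \ref{sections} we treat products and hyperplane sections. A single general element that is a nonzerodivisor modulo all the $\overline{I^n}$ is provided, under a codimension hypothesis on the closed fiber of the blowup, by Thm.\ 5.4 in \cite{Rangachev}. We need the cut to preserve normality as well, and we prove this for a suitable class of ideals in Prp.\ \ref{cut}. As long as the depth stays positive, it is enough to avoid finitely many linear spaces. When the depth drops to zero, the closed fiber becomes a divisor, and we argue on the blowup.

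In Sct.\ \ref{families} we construct, for each $m$, a normal ideal whose depth goes down by one right after the $m$th power, and another whose depth goes up by one there. The first is monomial. The second is supported on a union of planes in $\mathbb{A}^5$. Its first local cohomology vanishes exactly when certain fat points in $\mathbb{P}^2$ impose independent conditions on forms of a given degree. In Sct.\ \ref{main section} we assemble these pieces. Sct.\ \ref{counterexample} contains the counterexample, which is a finite extension of one of Nagata's regular local rings \cite{Nagata}.

\section{Definitions and Conventions}\label{conventions}

Until Sct.\ \ref{counterexample}, $k$ is an infinite field, and $P$ is a standard graded polynomial ring over $k$ with irrelevant ideal $\fm$. The ideal $I$ is homogeneous, proper and nonzero. Its {\it blowup} is $Y:=\Proj\bigoplus_{n\geq 0}I^n$, and $\cO_Y(n):=I^n\cO_Y$. The {\it closed fiber} $F$ is the subscheme of $Y$ defined by $\fm\cO_Y$.

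We use three known facts.
\begin{enumerate}
\item[(F1)] For any ideal $J$ of a Noetherian ring $R$ we have $\Ass R/\overline{J^n}\subseteq\Ass R/\overline{J^{n+1}}$ (Thm.\ 2.4 in \cite{Ratliff}, or Prp.\ 6.8.8 in \cite{SH}).
\item[(F2)] If $\bigoplus E_n$ is a finitely generated graded module over a standard graded $P$-algebra, then $\depth_{\fm}E_n$ is eventually constant (Thm.\ 1.1 in \cite{HH}).
\item[(F3)] If $I$ is normal, then so is $Y$. If $Y$ is normal, then $H^0(Y,\cO_Y(n))=\overline{I^n}$ for all $n\geq 1$ (see Sct.\ 5.2 in \cite{SH} and Prp.\ 6.2 in \cite{Lipman}).
\end{enumerate}

A {\it linear valuation} $v$ of $P$ is given by linearly independent linear forms $\ell_1,\ldots,\ell_c$, with $c\geq 1$, together with a positive integer weight for each of them. Its {\it center} is the prime $\fp_v:=(\ell_1,\ldots,\ell_c)$. For $e\geq 1$ let $\fq_v(e)$ be the ideal generated by the monomials in the $\ell_i$ of weight at least $e$. It is an ideal of a monomial valuation, so it is integrally closed. It is also $\fp_v$-primary.

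\begin{definition}
Call $I$ {\it arranged} if there are linear valuations $v_1,\ldots,v_s$ and positive integers $e_1,\ldots,e_s$ such that
\begin{equation}\label{arranged}
I^n=\fq_{v_1}(ne_1)\cap\cdots\cap\fq_{v_s}(ne_s)\quad\text{for all } n\geq 1.
\end{equation}
\end{definition}

Arranged ideals are normal.

\begin{definition}
Let $M\geq 0$. Call $I$ {\it tame beyond} $M$ if the following hold:
\begin{enumerate}
\item[(T1)] $Y$ is Cohen--Macaulay.
\item[(T2)] Both $Y$ and $F$ are smooth over $k$ at the generic point of each irreducible component of $F$ of maximal dimension.
\item[(T3)] $H^i(Y,\cO_Y(n))=0$ for all $i>0$ and $n>M$.
\item[(T4)] $\delta_I(n)=\dim P-\dim F-1$ for all $n>M$.
\end{enumerate}
\end{definition}

For example, the ideal $(s)$ of $k[s]$ is arranged and tame beyond $0$.

\section{Products and hyperplane sections}\label{sections}

The depth formula in the next lemma is well known (cf.\ \cite{HNTT}).

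\begin{lemma}\label{product}
Let $I\subset P$ and $J\subset Q$ be ideals in two polynomial rings over $k$. Assume that both are arranged and tame beyond $M$. Then the following hold:
\begin{enumerate}
\item[{\rm(1)}] The ideal $IJ$ of $P\otimes_kQ$ is arranged and tame beyond $M$, and $\delta_{IJ}=\delta_I+\delta_J+1$.
\item[{\rm(2)}] If $s$ is a new variable, then $IP[s]$ is arranged and tame beyond $M$, and its depth function is $\delta_I+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is clear. For (1), note that $(IJ)^n=I^n\otimes_kJ^n$ is the intersection of the extensions of $I^n$ and $J^n$. Hence $IJ$ is arranged. Depth is additive on tensor products over $k$, and $\depth I^n=\delta_I(n)+1$. This gives the formula for $\delta_{IJ}$.

The blowup of $IJ$ is the product of the two blowups, and its closed fiber is the product of the two closed fibers. Its sheaf $\cO(n)$ is the exterior tensor product of the two sheaves $\cO(n)$. So (T1) and (T2) hold, (T3) follows from the K\"unneth formula, and (T4) follows from the formula for $\delta_{IJ}$.
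\end{proof}

\begin{proposition}\label{cut}
Suppose $I$ is arranged and tame beyond $M$, and $\delta_I(n)\geq 1$ for all $n$. Let $h$ be a general linear form. Set $P':=P/(h)$ and $I':=IP'$. The following hold:
\begin{enumerate}
\item[{\rm(1)}] $\delta_{I'}=\delta_I-1$, and $I'$ is tame beyond $M$.
\item[{\rm(2)}] If $\delta_I(n)\geq 2$ for all $n$, then $I'$ is arranged.
\item[{\rm(3)}] If $\delta_I(n)\geq 2$ for all $n\leq M$, then $I'$ is normal.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $I^n$ is saturated. So we may delete from (\ref{arranged}) the valuations with center $\fm$. Let $\fp_1,\ldots,\fp_s$ be the remaining centers, and let $\Sigma$ be the finite set of their sums.

Let $\xi$ be the generic point of a component of $F$ of maximal dimension. By (T2) the linear forms of $P$ generate the maximal ideal $\fm_\xi$ of $\cO_{Y,\xi}$, and this ideal is nonzero. Since $k$ is infinite, we can choose $h$ outside each prime in $\Sigma\setminus\{\fm\}$ and outside each $\fm_\xi^2$.

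Consider (1). The form $h$ is a nonzerodivisor modulo each $\fq_{v_i}(ne_i)$, hence modulo each $I^n$. Thus $\delta_{I'}=\delta_I-1$ and $I'^n=I^n/hI^n$. It follows that the blowup $Y'$ of $I'$ is the Cartier divisor on $Y$ defined by $h$. So $Y'$ is Cohen--Macaulay, and its closed fiber is again $F$. This proves (T1) and (T4). The ring $\cO_{Y',\xi}$ is regular because $h\notin\fm_\xi^2$. Its residue field is separable over $k$ because $F$ is smooth at $\xi$. This proves (T2). Finally, (T3) follows from the exact sequence
\begin{equation}\label{restriction}
0\to\cO_Y(n)\xrightarrow{\;h\;}\cO_Y(n)\to\cO_{Y'}(n)\to 0.
\end{equation}

Next define $C_n$ by the exact sequence
\begin{equation}\label{cokernel}
0\to P/I^n\to\bigoplus_{i=1}^sP/\fq_{v_i}(ne_i)\to C_n\to 0.
\end{equation}
We claim that $\Ass C_n\subseteq\Sigma$ for every $n$. Let $\fp\in\Ass C_n$. Set $\sigma:=\{i\mid\fp_i\subseteq\fp\}$ and $\fp_\sigma:=\sum_{i\in\sigma}\fp_i$. Locally at $\fp$, the module $C_n$ agrees with the cokernel of $P\to\bigoplus_{i\in\sigma}P/\fq_{v_i}(ne_i)$. This cokernel is extended from the polynomial subring $P_\sigma$ generated by the linear forms in $\fp_\sigma$. So its associated primes are extended from $P_\sigma$. But $\fp\cap P_\sigma$ is the irrelevant ideal of $P_\sigma$. Hence $\fp=\fp_\sigma$, as claimed.

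By the choice of $h$, the module $0:_{C_n}h$ has finite length. Set
$$K_n:=\bigcap_{i=1}^s\fq_{v_i}(ne_i)P'.$$
Apply the snake lemma to multiplication by $h$ on (\ref{cokernel}). It identifies $K_n/I'^n$ with $0:_{C_n}h$. Therefore
\begin{equation}\label{punctured}
K_n/I'^n\ \text{has finite length, and it is zero if}\ \delta_I(n)\geq 2.
\end{equation}
Because $h\notin\fp_i$, the linear forms defining $v_i$ stay independent in $P'$. So $v_i$ induces a linear valuation $v_i'$ of $P'$, and $\fq_{v_i}(ne_i)P'=\fq_{v_i'}(ne_i)$. In particular $K_n$ is integrally closed, and (2) follows from (\ref{punctured}).

Consider (3). By (\ref{punctured}), the ideal $I'^n$ is integrally closed for $n\leq M$. Also by (\ref{punctured}), $I'$ is normal away from the origin. So $Y'\setminus F$ is normal. Since $F$ is a proper closed subset of the variety $Y'$, a point of $F$ of codimension one in $Y'$ is the generic point of a component of $F$ of maximal dimension. By (1), $Y'$ is regular at such a point and is Cohen--Macaulay everywhere. Hence $Y'$ is normal by Serre's criterion.

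Let $n>M$. By (T3) and (\ref{restriction}), the map $H^0(Y,\cO_Y(n))\to H^0(Y',\cO_{Y'}(n))$ is surjective. By (F3) this is the map $I^n\to\overline{I'^n}$. Its image is $I'^n$. Hence $I'^n=\overline{I'^n}$.
\end{proof}

\section{Two families of normal ideals}\label{families}

Fix an integer $m\geq 1$. We begin with the ideal whose depth goes down.

\begin{proposition}\label{down}
There is an ideal $D_m$ in $k[x_1,x_2,y_1,y_2]$, arranged and tame beyond $m$, such that $\delta_{D_m}(n)=2$ for $n\leq m$ and $\delta_{D_m}(n)=1$ for $n>m$.
\end{proposition}

\begin{proof}
Set $P:=k[x_1,x_2,y_1,y_2]$ and $\fx:=(x_1,x_2)$. Let $J_n$ be spanned by the monomials $x^\alpha y^\beta$ that satisfy
\begin{align*}
&\text{(a)}\ \ \alpha_1+\alpha_2\geq n(m+1), &&\text{(b)}\ \ \beta_1+\beta_2\geq n,\\
&\text{(c)}\ \ \alpha_1+m\beta_2\geq nm, &&\text{(d)}\ \ \alpha_2+m\beta_1\geq nm.
\end{align*}
Each inequality comes from a linear valuation whose center has height two. Set $D_m:=J_1$, and write $g_i:=y_ix_i^m$. Then $J_1$ contains $\fx g_1$, $\fx g_2$ and $y_1y_2\fx^{m+1}$.

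First we show that $J_n=J_1^n$, so that $D_m$ is arranged. Clearly $J_1^n\subseteq J_n$. Let $u=x^\alpha y^\beta$ be in $J_n$, and set $a_i:=\lfloor\alpha_i/m\rfloor$. By (c), (d) and (a),
$$a_1+\beta_2\geq n,\qquad a_2+\beta_1\geq n,\qquad a_1+a_2\geq n-1.$$
Suppose $a_1+a_2\geq n$. Together with (b) this gives $\min(a_1,\beta_1)+\min(a_2,\beta_2)\geq n$. So $u$ is divisible by some $g_1^jg_2^{n-j}$, and by (a) the quotient lies in $\fx^n$. Suppose instead that $a_1+a_2=n-1$. Then $\beta_i\geq a_i+1$ for both $i$. So $u$ is divisible by $y_1y_2g_1^{a_1}g_2^{a_2}$, and the quotient lies in $\fx^{n-1}\fx^{m+1}$. In both cases $u\in J_1^n$.

Next we compute the depth, following Takayama \cite{Takayama}. The ring $P/J_n$ is unmixed of dimension two. So its depth is $1$ or $2$, and $H:=H^1_\fm(P/J_n)$ has finite length. Compute $H$ from the $\mathbb{Z}^4$-graded \v{C}ech complex. If a degree has a negative coordinate, then lowering that coordinate does not change the corresponding strand of the complex. Thus $H$ vanishes in such degrees.

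In the degree of a monomial $u=x^\alpha y^\beta$ of $P$, the module $H$ is $\widetilde{H}^0(\Delta_u;k)$. Here $\Delta_u$ is the simplicial complex of those sets of variables after inverting which $u$ is still not in $J_n$. The inequalities (a), (b), (c), (d) correspond, in this order, to the edges
$$\{y_1,y_2\},\quad\{x_1,x_2\},\quad\{x_2,y_1\},\quad\{x_1,y_2\}$$
of a $4$-cycle, and $\Delta_u$ is the union of the edges whose inequalities fail for $u$. So $\widetilde{H}^0(\Delta_u;k)\neq0$ if and only if the inequalities that fail are exactly (a) and (b), or exactly (c) and (d).

The second case cannot occur, because (a) and (b) give $|\alpha|+m|\beta|>2nm$. In the first case
$$2nm\leq|\alpha|+m|\beta|\leq n(m+1)-1+m(n-1),$$
so $n>m$. Conversely, if $n>m$, then the first case occurs for $\alpha=(nm,n-1)$ and $\beta=(n-1,0)$. This proves the formula for the depth.

It remains to check tameness. The blowup $Y$ is a normal toric variety, proper over $\mathbb{A}^4$, and $\cO_Y(n)$ is globally generated. So (T1) and (T3) hold by Ch.\ I, \S3 of \cite{KKMS}. By the first part of the proof, $J_1=\fx(g_1,g_2)+y_1y_2\fx^{m+1}$. This ideal is integral over $\fx(g_1,g_2)$, because $\fx^m$ is integral over $(x_1^m,x_2^m)$. So $Y$ is the normalization of the blowup of $\fx(g_1,g_2)$, which lies in $\mathbb{A}^4\times\mathbb{P}^1\times\mathbb{P}^1$.

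Let $V\subset Y$ be the open set where $x_1/x_2$ is a unit. Then $V$ is the blowup of $\Spec k[(x_1/x_2)^{\pm1},x_2,y_1,y_2]$ along $(y_1,y_2)$. It is smooth, and $F\cap V$ is the smooth surface $\mathbb{G}_m\times\mathbb{P}^1$. The rest of $F$ is finite over $\{0,\infty\}\times\mathbb{P}^1$. Hence (T2) holds and $\dim F=2$, which gives (T4).
\end{proof}

We turn to the ideal whose depth goes up. Set $a:=m+3$ and $S:=k[x_0,x_1,x_2]$. Choose forms $A,B\in S$ of degree $a$ that meet transversally in a set $Z\subset\mathbb{P}^2$ of $a^2$ rational points; two general products of linear forms will do. After a general linear change of coordinates we have $A(0,0,1)\neq0$, and the points of $Z$ have the form $p=(1:\lambda_p:\mu_p)$ with pairwise distinct $\lambda_p$.

Let $\fa_p\subset S$ be the ideal of $p$. The Hilbert function of $S/(A,B)$ takes the value $a^2$ exactly in the degrees $d\geq 2a-2$. So the injection
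\begin{equation}\label{evaluation}
S/(A,B)\to\prod_{p\in Z}S/\fa_p=\prod_{p\in Z}k[x_0]
\end{equation}
is bijective in those degrees.

Set $P:=S[y_0,y_1]$, $\fx:=(x_0,x_1,x_2)P$ and $\fa:=(A,B)P$. The ring $P$ is bigraded by the degrees in $x$ and in $y$. A subscript $\geq d$ will always refer to the $x$-degree. Set
$$\eta_p:=y_1-\lambda_py_0,\qquad\fp_p:=\fa_pP+(\eta_p),\qquad C:=x_0y_1-x_1y_0.$$
Note that $C\equiv x_0\eta_p$ modulo $\fa_pP$. Also, $A,B,\eta_p$ is a regular system of parameters of $P_{\fp_p}$. Define
$$J_n:=\fx^{n(a+1)}\cap\bigcap_{p\in Z}\fp_p^n\quad\text{and}\quad U_m:=J_1.$$

\begin{lemma}\label{generators}
The ideal $K:=\bigcap_p\fp_p$ is generated by elements of $x$-degree at most $a$.
\end{lemma}

\begin{proof}
Set $\fo:=(x_0,x_1)S$. The substitution $y_i\mapsto x_i$ identifies $P/(C)$ with the Rees algebra $\bigoplus_e\fo^e$. It takes bidegree $(d,e)$ to the part of degree $d+e$ of $\fo^e$. A bihomogeneous polynomial lies in $\fp_p$ if and only if its image vanishes at $p$. So $K/(C)$ is identified with $\bigoplus_e\,(A,B)\cap\fo^e$. It suffices to show that $(A,B)\cap\fo^e$ is generated in degrees at most $a+e$. This is clear for $e=0$.

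Let $e\geq1$. Since $A$ contains the monomial $x_2^a$, the ring $S/(\fo^e,A)$ vanishes in degrees at least $a+e-1$. Hence the ideal $\fb:=(\fo^e,A):B$ contains all forms of degree $e-1$. So $\fb$ is generated in degrees at most $e-1$. The rule $uA+vB\mapsto v$ defines a surjection $(A,B)\cap\fo^e\to\fb/(A)$ that lowers degrees by $a$. Its kernel is $(A)\cap\fo^e=A\fo^e$, which is generated in degree $a+e$. The lemma follows.
\end{proof}

\begin{lemma}\label{normal}
For each $n\geq 1$ we have $J_n=J_1^n$.
\end{lemma}

\begin{proof}
Clearly $J_1^n\subseteq J_n$, and $J_1$ contains $\fx\fa$ and $\fx^aC$. For $i\geq1$ set $K_i:=\bigcap_p(\fa_pP+(\eta_p^i))$. We claim that for all $j\geq0$
\begin{equation}\label{claim}
(K_i)_{\geq i(a+1)+j}\subseteq\fx^jJ_1^i+\fa.
\end{equation}
For $i=1$ this follows from Lem.\ \ref{generators}. Let $i\geq2$, and let $G\in K_i$ have $x$-degree $d\geq i(a+1)+j$. Modulo $\fa_pP$ we can write $G\equiv x_0^d\eta_p^ig_p$ with $g_p\in k[y_0,y_1]$. Since $d-i\geq 2a$, the map (\ref{evaluation}) is bijective in degree $d-i$. So there is a $G'$ of $x$-degree $d-i$ with $G'\equiv x_0^{d-i}g_p$ modulo $\fa_pP$ for every $p$. Then $G-C^iG'\in\fa$ and $C^iG'\in\fx^j(\fx^aC)^i$. This proves (\ref{claim}).

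We now show by descending induction on $j\leq n$ that $J_n\cap\fa^j\subseteq J_1^n$. The case $j=0$ is the lemma. For $j=n$ we have $\fx^{n(a+1)}\cap\fa^n=(\fx\fa)^n\subseteq J_1^n$.

Let $j<n$, and let $G\in J_n\cap\fa^j$ have $x$-degree $d\geq n(a+1)$. Write
$$G=\sum_{l=0}^jA^lB^{j-l}G_l,$$
where each $G_l$ has $x$-degree $d-ja\geq(n-j)(a+1)+j$. Localize at $\fp_p$. As $A,B,\eta_p$ is a regular system of parameters, there we have $\fp_p^n\cap\fa^j=\fp_p^{n-j}\fa^j$. Moreover, the $A^lB^{j-l}$ form a basis of $\fa^j/\fa^{j+1}$ over $P/\fa$. Hence $G_l\in(A,B,\eta_p^{n-j})P_{\fp_p}$. The contraction of this ideal to $P$ is the primary ideal $\fa_pP+(\eta_p^{n-j})$. Thus $G_l\in K_{n-j}$.

By (\ref{claim}) we get $G\in\fa^j\fx^jJ_1^{n-j}+\fa^{j+1}\subseteq J_1^n+\fa^{j+1}$. Therefore $G\in J_1^n+(J_n\cap\fa^{j+1})$, and the induction is complete.
\end{proof}

\begin{proposition}\label{up}
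The ideal $U_m$ is arranged and tame beyond $m$. Furthermore, $\delta_{U_m}(n)=1$ for $n\leq m$ and $\delta_{U_m}(n)=2$ for $n>m$.
\end{proposition}

\begin{proof}
The primes $\fx$ and $\fp_p$ are each generated by three independent linear forms. So $U_m$ is arranged by Lem.\ \ref{normal}, and $P/J_n$ is unmixed of dimension two. Set $d:=n(a+1)$ and $T:=\bigoplus_p(P/\fp_p^n)_{\geq d}$. Define $E$ by the exact sequence
\begin{equation}\label{E}
0\to\fx^d/J_n\to T\to E\to0.
\end{equation}

Each $P/\fp_p^n$ is finite and free over $k[x_0,y_0]$, with a bihomogeneous basis. Multiplying the basis elements by suitable powers of $x_0$ gives a basis of its truncation. Hence $T$ has depth two. For $p\neq q$ we have $\fp_p+\fp_q=\fm$, because $\lambda_p\neq\lambda_q$. So the cokernel of $P\to\bigoplus_pP/\fp_p^n$ has finite length, and so does its truncation $E$. Finally, $P/\fx^d$ has depth two. Therefore
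$$H^1_\fm(P/J_n)\simeq H^1_\fm(\fx^d/J_n)\simeq E.$$

By Nakayama's lemma, $E=0$ if and only if $E/(y_0,y_1)E=0$. This says that $S\to\bigoplus_pS/\fa_p^n$ is surjective in every degree $i\geq d$. In such a degree the target has dimension $a^2\binom{n+1}{2}$. The kernel of the map is $(A,B)^n$, because the powers of a complete intersection are unmixed. Filtering by the powers of $(A,B)$, we find that the image has dimension
$$\sum_{j=0}^{n-1}(j+1)\dim_k\big(S/(A,B)\big)_{i-ja}.$$
This sum equals $a^2\binom{n+1}{2}$ if and only if $i-(n-1)a\geq2a-2$. Hence $E=0$ if and only if $n(a+1)\geq na+a-2$, that is, if and only if $n>m$. This proves the formula for the depth.

Let $W$ be the blowup of $\mathbb{A}^5$ along $\fx$. The strict transform of the plane defined by $\fp_p$ lies in the chart of $W$ with coordinates
$$x_0,\quad y_0,\quad u:=x_1/x_0-\lambda_p,\quad v:=x_2/x_0-\mu_p,\quad\eta_p.$$
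It is the affine plane $u=v=\eta_p=0$. These $a^2$ planes are disjoint. Let $\mathcal{I}$ be the ideal sheaf of their union. By Lem.\ \ref{generators} we have $U_m=\fx K_{\geq a}$. Also, $K_{\geq a}\cO_W=\fx^a\mathcal{I}$, because $K_{\geq a}$ contains $A$, $B$ and $\fx^{a-1}C$. So $Y$ is the blowup of $W$ along $\mathcal{I}$. In particular, $Y$ is smooth.

The fiber of $W$ over the origin is a reduced $\mathbb{P}^2$. So $F$ consists of its strict transform and of one exceptional $\mathbb{P}^2$ for each $p$. The latter meets the chart of $Y$ with coordinates $x_0,y_0,\eta_p,u/\eta_p,v/\eta_p$, and there $\fm\cO_Y=(x_0,y_0,\eta_p)$. Thus $F$ has dimension two and is smooth at each of its generic points. This proves (T1), (T2) and (T4).

Because the center defined by $\mathcal{I}$ is smooth, $H^i(Y,\cO_Y(n))=H^i(W,\fx^d\mathcal{I}^n)$. The sheaf $\fx^d\cO_W$ has global sections $\fx^d$ and no higher cohomology. The quotient $\fx^d\cO_W/\fx^d\mathcal{I}^n$ has affine support, so it has no higher cohomology either. Its sections along the plane indexed by $p$ are spanned over $k[x_0,y_0]$ by the elements $x_0^du^iv^j\eta_p^l$ with $i+j+l<n$. As $d\geq n$, its module of global sections is $T$. By (\ref{E}) we get $H^1(Y,\cO_Y(n))=E$ and $H^i(Y,\cO_Y(n))=0$ for $i\geq2$. Since $E=0$ for $n>m$, (T3) holds.
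\end{proof}

\section{The main result}\label{main section}

\begin{theorem}\label{main}
Let $k$ be an infinite field, and let $f\colon\mathbb{Z}_{>0}\to\mathbb{Z}_{\geq0}$ be a function. The following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] There is a normal homogeneous ideal $I$ in a polynomial ring $P$ over $k$ such that $\depth P/I^n=f(n)$ for all $n$.
\item[{\rm(2)}] There is a homogeneous ideal $I$ in a polynomial ring $P$ over $k$ such that $\depth P/\overline{I^n}=f(n)$ for all $n$.
\item[{\rm(3)}] The function $f$ is eventually constant, and $f(n)=0$ implies $f(n+1)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). We may suppose $I\neq0$. By the finiteness of normalization, $\bigoplus\overline{I^n}$ is a finite module over the Rees algebra of $I$. So $f(n)=\depth\overline{I^n}-1$ is eventually constant by (F2). The second condition in (3) follows from (F1).

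Assume (3). If $f$ has no zeros, choose $M$ so that $f(n)$ is constant for $n>M$. Otherwise let $M+1$ be the first zero of $f$. In both cases $f$ is constant for $n>M$ and positive for $n\leq M$.

For each $m=1,\ldots,M$ take $|f(m+1)-f(m)|$ copies of an ideal from Sct.\ \ref{families}. Use $U_m$ if $f(m+1)>f(m)$, and $D_m$ otherwise. Take also the ideal $(s)$ of $k[s]$, so that the collection is not empty. Place all these ideals in disjoint sets of variables and multiply them. By Prps.\ \ref{down} and \ref{up} and Lem.\ \ref{product} (1), the product is arranged and tame beyond $M$, and its depth function has the same successive differences as $f$. So this function is $f+c$ for some integer $c$. By Lem.\ \ref{product} (2) we can adjoin variables to make $c\geq1$.

As long as $c\geq2$, parts (1) and (2) of Prp.\ \ref{cut} let us lower $c$ by one, keeping the ideal arranged and tame beyond $M$. So we may assume $c=1$. The function $f+1$ is positive, and it is at least $2$ for $n\leq M$. Cut once more. By parts (1) and (3) of Prp.\ \ref{cut}, the resulting ideal is normal and has depth function $f$. This proves (1).
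\end{proof}

\section{A counterexample to asymptotic stability}\label{counterexample}

\begin{theorem}\label{oscillation}
There exist a Noetherian local domain $R$ of dimension three and a nonunit $t\in R$ such that
$$\depth R/\overline{t^nR}=\begin{cases}1&\text{if $n$ is odd,}\\ 2&\text{if $n$ is even.}\end{cases}$$
\end{theorem}

\begin{proof}
Let $k$ be a field of characteristic two with elements $c_0,c_1,\ldots$ that generate an infinite extension of $k^2$. For a finite set $X$ of variables, let $k\langle X\rangle$ be the subring of $k[[X]]$ consisting of the series whose coefficients lie in a finite extension of $k^2$. Nagata showed that $k\langle X\rangle$ is a regular local ring with completion $k[[X]]$ (Appendix A1, Example 3 in \cite{Nagata}). It contains the square of every element of $k[[X]]$. Set
$$V:=k\langle y\rangle,\quad A:=k\langle x,y\rangle,\quad B:=k\langle x,y,t\rangle,\quad T:=k[[x,y,t]].$$
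Define
$$\epsilon_j:=\sum_{i\geq0}c_{i+j}x^i,\qquad z:=y\epsilon_1+\sum_{j\geq1}\epsilon_{2^j}t^j,\qquad R:=B[\epsilon_0,z]\subset T.$$
Then $R$ is a finite purely inseparable extension of $B$. So it is a Noetherian local domain of dimension three.

The ring $T$ is integral over $R$, and the ideal $t^nT$ is integrally closed. Hence $\overline{t^nR}=t^nT\cap R$ by Prp.\ 1.6.1 in \cite{SH}. Thus $R_n:=R/\overline{t^nR}$ is the image of $R$ in $T/t^nT$. It is a finite torsion-free $A$-module, so its depth is $1$ or $2$. We have to decide when $H^1_{(x,y)}(R_n)$ vanishes.

Each $\epsilon_j$ is integral over the normal ring $A$ and does not belong to it. So $L_j:=A+A\epsilon_j$ is a ring that is free of rank two over $A$. From $\epsilon_j=c_j+x\epsilon_{j+1}$ we get $L_j\subseteq L_{j+1}$ and $x^jL_j\subseteq L_0$. Set $L:=\bigcup L_j$. The rule $\epsilon_j\mapsto x^{-j}$ defines an isomorphism of $A$-modules
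\begin{equation}\label{polar}
L/L_0\simeq A[x^{-1}]/A=\bigoplus_{i\geq1}Vx^{-i}.
\end{equation}

Work modulo $t^n$. The ring $R_n$ is spanned over $A[t]$ by $1,\epsilon_0,z,\epsilon_0z$. Put $e:=2^n$. Then $z\in L_e[t]$, and $\epsilon_0=q+x^e\epsilon_e$ with $q\in k[x]$. Hence $\epsilon_0z-qz\in x^eL_e[t]\subseteq L_0[t]$. So $R_n$ is the image of $L_0[t]+A[t]z$ in $L[t]/(t^n)$.

By (\ref{polar}), the quotient of $L[t]/(t^n)$ by $R_n$ is $C_n:=H_n/M_n$, where
$$H_n:=\bigoplus_{i\geq1}\ \bigoplus_{0\leq j<n}Vx^{-i}t^j$$
and $M_n$ is the $V$-span of the elements $x^it^jw$ with $i,j\geq0$. Here
$$w:=yx^{-1}+\sum_{j\geq1}x^{-2^j}t^j,$$
and terms outside the indicated basis of $H_n$ are zero. The module $L[t]/(t^n)$ is a direct limit of free $A$-modules. Hence $H^1_{(x,y)}(R_n)\simeq H^0_{(x,y)}(C_n)$. Every element of $C_n$ is killed by a power of $x$. So the last module is the $V$-torsion submodule of $C_n$.

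We claim that for $n\geq1$ the $V$-module $C_{n+1}$ is the direct sum of $C_{n-1}$ and a free module. Set $d:=2^{n-1}$. In $H_{n+1}$, the last term of $w$ is $x^{-2d}t^n$, and its other terms have poles of order at most $d$ in $x$. So the nonzero generators of $M_{n+1}$ are of three kinds:
\begin{enumerate}
\item[(i)] The $x^it^jw$ with $j\geq1$. They have poles of order at most $d$.
\item[(ii)] The $x^iw$ with $d\leq i<2d$. They are the basis vectors $x^{-l}t^n$ with $1\leq l\leq d$.
\item[(iii)] The $x^iw$ with $0\leq i<d$. Such a generator contains $x^{i-2d}t^n$ with coefficient $1$, and this basis vector occurs in no other generator.
\end{enumerate}
The relations (ii) and (iii) eliminate the basis vectors $x^{-l}t^n$ with $l\leq2d$. Those with $l>2d$ occur in no relation. What is left of the relations (i) is the submodule $tM_n$ of $H_n$. Thus $C_{n+1}$ is the direct sum of a free module and $H_n/tM_n$. Multiplication by $t$ identifies $H_{n-1}$ with $tH_n$ and $M_{n-1}$ with $tM_n$. Hence $H_n/tM_n\simeq H_1\oplus C_{n-1}$, which proves the claim.

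Finally, $C_0=0$, and $C_1=H_1/Vyx^{-1}$ has torsion submodule $V/(y)$. Therefore $H^1_{(x,y)}(R_n)$ is zero for even $n$ and nonzero for odd $n$.
\end{proof}

\begin{remark}
The dimension in Thm.\ \ref{oscillation} is the smallest possible. Indeed, if $\dim R/I\leq1$, then $\overline{\delta}_I$ takes only the values $0$ and $1$, so it is eventually constant by (F1). This covers every nonzero proper ideal of a local domain of dimension at most two.

The construction uses inseparability, and we have no example in characteristic zero. Nor do we know which functions, besides those of Thm.\ \ref{main}, can occur as $\overline{\delta}_I$ over arbitrary Noetherian local rings.
\end{remark}

\end{document}
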